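\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}

\title{How much disagreement can a Paretian planner accommodate under uncertainty?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Nakamura (2025) derived a necessary condition for the Paretian aggregation of variational Bewley preferences with linearly independent tastes. It implies that someone is ignored unless the individuals share a most plausible prior. This paper gives a necessary and sufficient condition for arbitrary tastes and determines how much of the impossibility survives. If the tastes of $n$ individuals span $r$ dimensions, then someone is ignored unless an affine subspace of dimension at most $n-r$ meets all the sets of most plausible priors. This bound is sharp for every profile of tastes. For generic profiles, we find the exact threshold between impossibility and possibility, whatever the dimensions of these sets. For instance, with $m\geq3$ states, $d\geq3$ outcome dimensions, and one most plausible prior per person, dictatorship is generically unavoidable exactly when $n\leq(m-1)(d-1)$.
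\end{abstract}

\section{Introduction}

A planner who follows the Pareto principle accepts every comparison on which all individuals agree. Under risk, this leads to weighted utilitarianism (\citet{harsanyi}). Under uncertainty, it conflicts with heterogeneity of beliefs: a planner with a Subjective Expected Utility (SEU) preference is typically forced to follow a single individual (\citet{hz,sks,mongin95,mongin98}).

The conflict is not confined to the SEU model (see \citet{zuber}). \citet{dght} found it among the incomplete multiprior preferences of \citet{bewley}. \citet{nakamura} extended their impossibility to the variational Bewley preferences of \citet{faro}, in which an agent has a vNM function $u$ and a perception function $c$ that grades the implausibility of each prior. His main theorem assumes that the individual vNM functions are linearly independent. It states that the Pareto principle implies
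\begin{equation}\label{eq:nakamura}
u_0=\sum_i\alpha_iu_i+\beta\quad\text{and}\quad c_0\geq\max_i\alpha_ic_i
\end{equation}
for some $\alpha\geq0$ and $\beta$, where $0$ denotes the planner. In particular, all individuals with positive weights must share a most plausible prior.

This theorem leaves two gaps. First, as Nakamura showed, its converse is false. Second, linear independence requires at least as many outcome dimensions as individuals. The theorem is therefore silent about a large society that decides on a few public variables.

This paper closes both gaps. Theorem \ref{thm:char} characterizes the Pareto principle with no assumption on tastes. When the individuals agree on at least one strict ranking of outcomes, the optimal lower bound on $c_0$ is a minimum over \textit{state-dependent} utilitarian weights. Under linear independence, it reduces to $c_0\geq\sum_i\alpha_ic_i$.

We then ask when the planner can avoid ignoring someone. Theorem \ref{thm:flat} shows that each linear dependence among tastes makes room for at most one dimension of disagreement about the most plausible priors, and that this bound is attained for every profile of tastes. Linear independence is thus necessary, as well as sufficient, for a shared most plausible prior to be forced. Nevertheless, the impossibility extends much further for typical profiles, and Theorem \ref{thm:generic} finds the exact point at which it stops. Take ten states, ten outcome dimensions, and one most plausible prior per person. Then \eqref{eq:nakamura} covers at most 10 individuals. We show that dictatorship is generic up to 81 individuals, whereas from 82 on everyone can be respected on an open set of profiles. We also obtain a possibility result under a weaker Pareto principle, which answers a question raised by \citet{nakamura}.

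Several of our ideas have precedents. Writing the planner's evaluation as a nonnegative combination of individual ones goes back to \citet{harsanyi} and \citet{dm}. It was developed for incomplete preferences by \citet{dgt} and \citet{dght}, and we do not claim the Bewley case of Theorem \ref{thm:char}(ii) as new. Compromises among more than two Bayesians and the role of independence assumptions are discussed by \citet{goodman} and \citet{mongin95,mongin98}. The counting in Theorem \ref{thm:flat} is a repeated use of Sylvester's rank inequality; \citet{lp} prove related inequalities for product tensors. The number $(m-1)(d-1)$ is familiar in algebraic geometry: the span of at most that many generic rank-one $m\times d$ matrices contains no further rank-one matrix, up to scale (see \citet[Theorem 4.6.14]{fov} and \citet{jlv}). This fact corresponds to the negative half of Theorem \ref{thm:generic} for single priors. Our theorem covers sets of priors of arbitrary dimensions and shows that the threshold is attained with positive weights and genuine probabilities. Finally, \citet{kn} study a dual Pareto principle for Bewley preferences, with a negative result that again assumes independent tastes.

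Section 2 describes the model, and Section 3 states and proves the three theorems. Section 4 discusses the form of our characterization and the weaker Pareto principle. Section 5 concludes.

\section{Setup}

We use the framework of \citet{nakamura}. There are a finite state space $S$ with $m=|S|\geq2$, an outcome space $X=\R^d$, individuals $N=\{1,\dots,n\}$ with $n\geq2$, and a planner $0$. Acts are elements of $\mathcal F=X^S$, and priors are elements of the simplex $\Delta(S)$. We write $X^*$ for the space of linear functions on $X$ and put $0\cdot(+\infty)=0$. For $y\in\R^S$ and $u\in X^*$, define the linear function $y\otimes u$ on $\mathcal F$ by
\[
(y\otimes u)(h)=\sum_{s\in S}y(s)u(h(s)).
\]
It can be viewed as an $m\times d$ matrix of rank at most one.

Throughout, each agent $i\in N\cup\{0\}$ has a preference of the following kind.

\begin{definition}[Variational Bewley Preferences]
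The preference $\succsim_i$ is given by a nonzero $u_i\in X^*$ and a convex lower semicontinuous $c_i:\Delta(S)\to[0,+\infty]$ with minimum $0$ through
\[
f\succsim_ig\iff\Gamma_i(f-g)\geq0,\quad\text{where}\quad
\Gamma_i(h)=\min_{p\in\Delta(S)}\{(p\otimes u_i)(h)+c_i(p)\}.
\]
\end{definition}

Taking $u_i$ linear rather than affine loses nothing, since constants cancel. The \textit{margin} $\Gamma_i(f-g)$ is the largest sure amount of utility that can be deducted from $f$ while keeping it weakly preferred to $g$. The set $P_i=c_i^{-1}(0)$ of \textit{most plausible priors} is nonempty, compact, and convex. The preference is a Bewley preference if $c_i=+\infty$ outside $P_i$, and an SEU preference if, in addition, $P_i$ is a singleton.

Let $K=\{h\in\mathcal F\mid\Gamma_i(h)\geq0\ \ \forall i\in N\}$ be the set of unanimously acceptable changes. Our main axiom is the following.

\begin{description}
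\item[Standard Pareto.] $\Gamma_0(h)\geq0$ for all $h\in K$. That is, $f\succsim_0g$ whenever $f\succsim_ig$ for every $i\in N$.
\end{description}

Two conditions on tastes will appear, but neither is a standing assumption. \textit{Preference Diversity} means that $u_1,\dots,u_n$ are linearly independent. The much weaker \textit{Minimal Agreement} means that some $x^*\in X$ has $u_i(x^*)>0$ for all $i\in N$. A \textit{relation} among $u_1,\dots,u_n$ is a vector $\gamma\in\R^n$ with $\sum_i\gamma_iu_i=0$.

Without Preference Diversity, the set of utilitarian weights
\[
W=\Big\{\alpha\in\R^n_+\ \Big|\ u_0=\sum_{i\in N}\alpha_iu_i\Big\}
\]
can have many elements, and even a dictator's taste may be a combination of all tastes with positive weights. We therefore describe the treatment of individuals directly.

\begin{definition}[Ignoring and Respecting]
The planner \textit{ignores} $j\in N$ if there is $h\in K$ with $\Gamma_j(h)>0$ and $h\sim_00$. The planner \textit{respects everyone} if there is $w>0$ such that $\Gamma_0(h)\geq w\sum_{i\in N}\Gamma_i(h)$ for all $h\in K$.
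\end{definition}

A planner who respects everyone satisfies Standard Pareto and ignores nobody. Indeed, $\Gamma_0(h)>0$ implies $(p\otimes u_0)(h)>0$ for $p\in P_0$, and hence $\Gamma_0(-h)<0$. Our impossibility results rule out the weaker of these two properties, and our possibility results deliver the stronger one.

\section{Results}

\subsection{A Characterization of Standard Pareto}

For $w\geq0$ and a linear function $T$ on $\mathcal F$, let
\[
\Phi_w(T)=\inf\Big\{\sum_{i\in N}\lambda_ic_i(p_i)\ \Big|\ \lambda_i\geq w,\ p_i\in\Delta(S),\ \sum_{i\in N}\lambda_i\,p_i\otimes u_i=T\Big\},
\]
with $\inf\emptyset=+\infty$. This is the least implausibility with which $T$ can be assembled from individual evaluations. Its lower semicontinuous hull is
\[
\bar\Phi_w(T)=\lim_{\varepsilon\downarrow0}\ \inf_{\|T'-T\|\leq\varepsilon}\Phi_w(T').
\]

\begin{theorem}\label{thm:char}
Let $c^*(p)=\bar\Phi_0(p\otimes u_0)$.
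\begin{enumerate}[(i)]
\item Standard Pareto holds if and only if $c_0(p)\geq c^*(p)$ for all $p\in\Delta(S)$. In that case, $W\neq\emptyset$.
\item Under Minimal Agreement,
\begin{equation}\label{eq:statedep}
c^*(p)=\Phi_0(p\otimes u_0)=\min_{\alpha:S\to W}\ \sum_{i\in N}\lambda_i^\alpha\,c_i(p_i^\alpha),
\end{equation}
where $\lambda_i^\alpha=\sum_sp(s)\alpha_i(s)$, $p_i^\alpha(s)=p(s)\alpha_i(s)/\lambda_i^\alpha$, and terms with $\lambda_i^\alpha=0$ are omitted.
\end{enumerate}
\end{theorem}

Formula \eqref{eq:statedep} explains the role of dependent tastes. The planner can justify one and the same social taste by different weights in different states. Doing so tilts the social prior $p$ into a personal prior $p_i^\alpha$, which individual $i$ may find more plausible than $p$. Under Preference Diversity, $W$ has at most one element and no tilting is possible. We obtain the exact version of \eqref{eq:nakamura}.

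\begin{corollary}\label{cor:sum}
Under Preference Diversity, Standard Pareto holds if and only if there is $\alpha\in\R^n_+$ such that $u_0=\sum_{i\in N}\alpha_iu_i$ and $c_0\geq\sum_{i\in N}\alpha_ic_i$.
\end{corollary}

In this case $\Gamma_0\geq\sum_i\alpha_i\Gamma_i$, so everyone is respected if all weights are positive. If $\alpha_j=0$, then an outcome that benefits $j$ alone shows that $j$ is ignored. Thus our terminology agrees with Nakamura's on his domain. Beyond it, we have the following criterion.

\begin{corollary}\label{cor:exist}
Fix the individual preferences. If
\begin{equation}\label{eq:rankone}
\sum_{i\in N}\lambda_i\,p_i\otimes u_i=p\otimes u_0
\end{equation}
for some $\lambda_i>0$, $p_i\in P_i$, $p\in\Delta(S)$, and $u_0\neq0$, then the SEU planner with taste $u_0$ and prior $p$ respects everyone. Under Minimal Agreement, such a solution exists whenever some planner respects everyone.
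\end{corollary}

\begin{example}
Let $m=d=2$ and $n=3$, with $u_1(x)=x_1$, $u_2(x)=x_2$, and $u_3(x)=x_1+x_2$. Suppose that the unique most plausible probabilities of the first state are $0.3$, $0.4$, and $0.7$. Then \eqref{eq:rankone} holds with $\lambda=(1,2,1)$, $u_0(x)=2x_1+3x_2$, and the uniform prior $p$. Everyone is respected, although no two individuals share a taste or a most plausible prior.
\end{example}

These results follow from one duality computation.

\begin{lemma}\label{lem:dual}
For all $w\geq0$ and $T$,
\[
\bar\Phi_w(T)=\sup_{h\in K}\Big\{w\sum_{i\in N}\Gamma_i(h)-T(h)\Big\}.
\]
Under Minimal Agreement, $\bar\Phi_w=\Phi_w$, and the infimum defining $\Phi_w(T)$ is attained whenever it is finite.
\end{lemma}

\begin{proof}
In terms of $z_i=\lambda_ip_i\in\R^S_+$, the perspective function $\lambda_ic_i(p_i)$ is convex and lower semicontinuous, and the constraints are linear. Hence $\Phi_w$ is convex. It is also nonnegative and finite somewhere. For $h\in\mathcal F$,
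\[
\inf_T\{\Phi_w(T)+T(h)\}=\sum_{i\in N}\inf_{\lambda_i\geq w}\lambda_i\Gamma_i(h)
=\begin{cases}w\sum_i\Gamma_i(h)&\text{if }h\in K,\\-\infty&\text{otherwise.}\end{cases}
\]
The formula follows because the biconjugate of a proper convex function is its lower semicontinuous hull (\citet[Theorem 12.2]{rock}).

Under Minimal Agreement, evaluating the constraint at the constant act $x^*$ gives $\sum_i\lambda_iu_i(x^*)=T(x^*)$. Thus the $z_i$ stay bounded when $T$ does. Passing to convergent subsequences yields both attainment and the lower semicontinuity of $\Phi_w$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:char}]
(i) Standard Pareto says that $c_0(p)\geq-(p\otimes u_0)(h)$ for all $p$ and all $h\in K$. By Lemma \ref{lem:dual} with $w=0$, this is $c_0\geq c^*$. On constant acts, Standard Pareto says that $u_0(x)\geq0$ whenever all $u_i(x)\geq0$, so $W\neq\emptyset$ by Farkas' lemma.

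(ii) The first equality is part of Lemma \ref{lem:dual}. With $z_i=\lambda_ip_i$, the constraint in $\Phi_0(p\otimes u_0)$ reads
\[
\sum_{i\in N}z_i(s)u_i=p(s)u_0\qquad\forall s\in S.
\]
If $p(s)>0$, this says that $(z_i(s)/p(s))_{i\in N}\in W$. If $p(s)=0$, Minimal Agreement forces $z_i(s)=0$ for all $i$. Hence the feasible points are exactly those of the form $z_i(s)=p(s)\alpha_i(s)$ with $\alpha:S\to W$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:exist}]
Given \eqref{eq:rankone}, the SEU planner has
\[
\Gamma_0(h)=\sum_i\lambda_i(p_i\otimes u_i)(h)\geq\sum_i\lambda_i\Gamma_i(h),
\]
so we can take $w=\min_i\lambda_i$. Conversely, suppose that a planner respects everyone with constant $w$, and let $p\in P_0$. Then $(p\otimes u_0)(h)\geq\Gamma_0(h)\geq w\sum_i\Gamma_i(h)$ on $K$. By Lemma \ref{lem:dual}, $\Phi_w(p\otimes u_0)=0$ and the infimum is attained. A minimizer solves \eqref{eq:rankone}.
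\end{proof}

\subsection{A Sharp Bound on Disagreement}

Let $r$ be the dimension of $\spn\{u_1,\dots,u_n\}$, so that $n-r$ is the number of independent relations among tastes. The next theorem does not need even Minimal Agreement.

\begin{theorem}\label{thm:flat}
Let $u_1,\dots,u_n$ be arbitrary.
\begin{enumerate}[(i)]
\item If Standard Pareto holds and nobody is ignored, then every $p\in P_0$ lies in an affine subspace of dimension at most $n-r$ that meets each of $P_1,\dots,P_n$.
\item There are priors $p_1,\dots,p_n$ whose affine hull has dimension $\min\{n-r,m-1\}$ such that, whenever $p_i\in P_i$ for all $i\in N$, some SEU planner respects everyone.
\end{enumerate}
\end{theorem}

For $r=n$, part (i) is Nakamura's conclusion that $P_0\subseteq\bigcap_{i\in N}P_i$. For $r=n-1$, one line must pass through all the sets $P_i$, and so on. Taking $P_i=\{p_i\}$ in part (ii) shows that his conclusion fails for \textit{every} profile of tastes that violates Preference Diversity.

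For $J\subseteq N\cup\{0\}$, let $X_J=\{x\in X\mid u_i(x)=0\ \ \forall i\in J\}$. Put $\tilde u_0=-u_0$ and $\tilde u_i=u_i$ for $i\in N$. The following lemma is also used in the next subsection.

\begin{lemma}\label{lem:step}
Assume Standard Pareto, and fix $p\in P_0$ and $J\subsetneq N\cup\{0\}$. If $0\in J$, assume also that nobody is ignored. Then there are a nonempty $I\subseteq(N\cup\{0\})\setminus J$, numbers $\lambda_i>0$, and priors $p_i\in P_i$ $(i\in I)$, with $p_0=p$ if $0\in I$, such that
\[
\sum_{i\in I}\lambda_i\,p_i\otimes\tilde u_i=0\quad\text{on }X_J^S.
\]
\end{lemma}

\begin{proof}
Let $Q_0=\{p\}$ and $Q_i=P_i$ for $i\in N$. Restrict the functions $q\otimes\tilde u_i$, for $i\notin J$ and $q\in Q_i$, to $X_J^S$. Their convex hull is compact. If it contains $0$, we are done, since each $Q_i$ is convex. Otherwise, by separation, all these functions are strictly positive at some $h\in X_J^S$.

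Fix $i\in N\setminus J$. The compact set $\{q\in\Delta(S)\mid(q\otimes u_i)(h)\leq0\}$ is disjoint from $P_i$, so $c_i$ is bounded away from zero on it. Hence, for small $t>0$, the function $t(q\otimes u_i)(h)+c_i(q)$ is positive on this set. It is also positive off this set, so $\Gamma_i(th)>0$. For $i\in N\cap J$, we have $\Gamma_i(th)=0$. Thus $th\in K$ for small $t>0$.

If $0\notin J$, then $\Gamma_0(th)\leq t(p\otimes u_0)(h)<0$, which contradicts Standard Pareto. If $0\in J$, then $th\sim_00$, so every member of the nonempty set $N\setminus J$ is ignored. This is again a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:flat}]
(i) Let $r(J)=\dim\spn\{u_i\mid i\in J\}$. Start with $J=\emptyset$, apply Lemma \ref{lem:step}, replace $J$ by $J\cup I$, and repeat until $J=N\cup\{0\}$. This assigns one prior $p_i\in P_i$ to each agent, with $p_0=p$.

Consider one step. The restrictions of $\tilde u_i$ $(i\in I)$ to $X_J$ span a space of dimension $r(J\cup I)-r(J)$. For every state $s$, the vector $(\lambda_ip_i(s))_{i\in I}$ is a relation among these restrictions. The row rank of the matrix $(\lambda_ip_i(s))_{i,s}$ equals its column rank, so
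\[
\dim\spn\{p_i\mid i\in I\}\leq|I|-r(J\cup I)+r(J).
\]
Adding over the steps gives $\dim\spn\{p_0,\dots,p_n\}\leq n+1-r$. The affine hull of these priors therefore has dimension at most $n-r$.

(ii) Let $\ell=\min\{n-r,m-1\}$. Choose $\alpha\in\R^n_{++}$ with $u_0=\sum_i\alpha_iu_i\neq0$, independent relations $\gamma^1,\dots,\gamma^\ell$, and independent vectors $y^1,\dots,y^\ell\in\R^S$ whose coordinates sum to zero. Let $p$ be uniform. For small $\varepsilon>0$, the vectors
\[
p_i=p+\frac{\varepsilon}{\alpha_i}\sum_{t=1}^{\ell}\gamma_i^ty^t
\]
are priors, and they solve \eqref{eq:rankone} with $\lambda=\alpha$. Both families $(\alpha,\gamma^1,\dots,\gamma^\ell)$ and $(p,y^1,\dots,y^\ell)$ are linearly independent. Hence the matrix $(\alpha_ip_i(s))_{i,s}$ has rank $\ell+1$, and the affine hull of the $p_i$ has dimension $\ell$.
\end{proof}

\subsection{The Generic Threshold}

The priors in Theorem \ref{thm:flat}(ii) are tailored to the tastes. We now ask when respecting everyone is possible without such a coincidence. Let $n>d\geq2$, so that Preference Diversity must fail. Tastes are in \textit{general position} if any $d$ of $u_1,\dots,u_n$ are linearly independent, which holds for almost every profile.

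Fix integers $k_i\in\{0,\dots,m-1\}$, to be thought of as the dimensions of the sets $P_i$. A \textit{configuration} $q$ lists $k_i+1$ priors $q_{i0},\dots,q_{ik_i}$ for each individual $i$. Define $v_i=\min\{k_i+1,m-1\}$ and
\[
\eta=\begin{cases}1&\text{if $n=d+1$, or if $v_i=m-1$ for at least $d-2$ individuals,}\\0&\text{otherwise.}\end{cases}
\]
Note that $\eta=1$ whenever $d=2$ or $m=2$. The decisive inequality is
\begin{equation}\label{eq:T}
\sum_{i\in N}v_i>(m-1)(d-1)+\eta.
\end{equation}

\begin{theorem}\label{thm:generic}
Let $n>d\geq2$.
\begin{enumerate}[(i)]
\item Suppose that \eqref{eq:T} fails. For all tastes in general position, almost every configuration $q$ has the following property. If each $P_i$ lies in the affine hull of $q_{i0},\dots,q_{ik_i}$, then every planner who satisfies Standard Pareto ignores someone. Moreover, for each $p\in P_0$, there is $I\subseteq N$ with $|I|<d$ such that $p\in\bigcap_{i\in I}P_i$ and $u_0$ is a positive combination of $(u_i)_{i\in I}$.
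\item Suppose that \eqref{eq:T} holds. For almost all tastes, there is a nonempty open set of configurations $q$ with the following property. If each $P_i$ contains $q_{i0},\dots,q_{ik_i}$, then some SEU planner respects everyone.
\end{enumerate}
\end{theorem}

Thus, an additional dimension of most plausible priors counts as much as an additional individual, up to the cap $m-1$ and the correction $\eta$. The values of $c_i$ outside $P_i$ play no role. Since almost every profile with $n>d$ violates Preference Diversity and an open set of them satisfies Minimal Agreement, neither part rests on a degenerate choice of tastes.

The statement is simplest when each individual has a single most plausible prior. This case includes SEU preferences and perception functions given by relative entropy. Call $i$ a \textit{dictator} if $u_0$ is a positive multiple of $u_i$ and $P_0=P_i$.

\begin{corollary}\label{cor:dict}
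Let $n,m,d\geq2$, and suppose that $P_i=\{q_i\}$ for each $i\in N$. Put
\[
n^*=\begin{cases}(m-1)(d-1)&\text{if }m\geq3\text{ and }d\geq3,\\(m-1)(d-1)+1&\text{otherwise.}\end{cases}
\]
If $n\leq n^*$, then for almost every $(u_i,q_i)_{i\in N}$, Standard Pareto implies that there is a dictator. If $n>n^*$, then for almost all tastes there is a nonempty open set of $(q_i)_{i\in N}$ on which some SEU planner respects everyone.
\end{corollary}

\begin{proof}
Note that $n^*\geq d$. For $n\leq d$, almost every profile satisfies Preference Diversity and has distinct priors, so Corollary \ref{cor:sum} applies. For $n>d$, condition \eqref{eq:T} with all $k_i=0$ is equivalent to $n>n^*$; here we use that $d+1\leq(m-1)(d-1)$ when $m,d\geq3$. Since the $q_i$ are almost always distinct, the set $I$ in Theorem \ref{thm:generic}(i) is a singleton. It is the same for all $p\in P_0$, because no two tastes are proportional.
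\end{proof}

We turn to the proof of Theorem \ref{thm:generic}. Write $a=m-1$ and $b=d-1$, and let $V_i=\spn\{q_{i0},\dots,q_{ik_i}\}$. Given nonzero $p\in\R^S$ and $u_0\in X^*$, a bar denotes the image in $\R^S/\R p$ or in $X^*/\R u_0$. These spaces have dimensions $a$ and $b$, and $\dim\bar V_i\leq v_i$. For $I\subseteq N$ and $\mu=(\mu_{ij})$, define
\[
F_I(q;\mu,p,u_0)=\sum_{i\in I}\Big(\sum_j\mu_{ij}q_{ij}\Big)\otimes u_i-p\otimes u_0.
\]
The derivative of $F_I$ with respect to $(\mu,p,u_0)$ has image $\sum_{i\in I}V_i\otimes u_i+\R^S\otimes u_0+p\otimes X^*$. It is therefore onto if and only if the following map is onto:
\[
\Psi_I:\prod_{i\in I}\bar V_i\to(\R^S/\R p)\otimes(X^*/\R u_0),\qquad(y_i)_{i\in I}\mapsto\sum_{i\in I}y_i\otimes\bar u_i.
\]

For part (i), we use the transversality theorem (\citet[Chapter 2]{gp}). It states that if $F(q;\omega)$ is a smooth map on a product of open subsets of Euclidean spaces and its derivative in $q$ is everywhere onto, then for almost every $q$ the derivative in $\omega$ is onto at every zero of $F(q;\cdot)$.

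\begin{proof}[\bf Proof of Theorem \ref{thm:generic}(i)]
\textit{Generic properties.} We claim that, for almost every $q$, the following hold for all nonempty $I\subseteq N$ and all nonzero $z_i\in V_i$ $(i\in I)$.
\begin{enumerate}[(G1)]
\item If $\bigcap_{i\in I}V_i\neq\{0\}$, then $\sum_{i\in I}v_i\geq a(|I|-1)+1$.
\item If $J\subseteq N\setminus I$, $|J|<d$, and $\sum_{i\in I}z_i\otimes u_i=0$ on $X_J^S$, then $\sum_{i\in I}v_i\geq a(d-|J|)+1$.
\item If $|I|>d$ and $\sum_{i\in I}z_i\otimes u_i=p\otimes u_0\neq0$, then $\Psi_I$ is onto.
\end{enumerate}
These properties depend only on the spaces $V_i$. We may therefore let each $q_{ij}$ range over $\R^S_{++}$, without normalization. Write $z_i=\sum_j\mu_{ij}q_{ij}$, and restrict $\mu$ to the open set on which $(\mu_{ij})_j\neq0$ for every $i\in I$. On this set, varying $q$ moves the vectors $z_i$ freely.

For (G1), apply the transversality theorem to $(z_i-p)_{i\in I}$, with $\omega=(\mu,p)$. This map is linear in $\omega$, so at a zero it is onto and has a nonzero kernel. Thus $\sum_{i\in I}(k_i+1)+m>m|I|$, that is, $\sum_{i\in I}k_i\geq a(|I|-1)$. If some $k_i<a$, then $\sum_{i\in I}v_i>\sum_{i\in I}k_i$. Otherwise $\sum_{i\in I}v_i=a|I|$. Both cases give (G1).

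For (G2), the restrictions of $u_i$ $(i\in I)$ to $X_J$ are linearly dependent. By general position, $|I|>d-|J|$, and these restrictions span the dual of $X_J$. So the transversality theorem applies to the restriction of $\sum_{i\in I}z_i\otimes u_i$ to $X_J^S$, with $\omega=\mu$. As before, we get $\sum_{i\in I}(k_i+1)>m(d-|J|)$. Since $v_i\geq(a/m)(k_i+1)$, (G2) follows.

For (G3), the $u_i$ $(i\in I)$ span $X^*$, so the theorem applies to $F_I$.

\textit{The planner's coalition.} Fix such a $q$, assume Standard Pareto, and let $p\in P_0$. The failure of \eqref{eq:T} gives
\begin{equation}\label{eq:budget}
\sum_{i\in N}v_i\leq ab+\eta\leq ab+1.
\end{equation}
Apply Lemma \ref{lem:step} with $J=\emptyset$. If the resulting set did not contain $0$, then (G2) would give $\sum_iv_i\geq ad+1\geq ab+2$. Hence
\begin{equation}\label{eq:coal}
p\otimes u_0=\sum_{i\in I}z_i\otimes u_i,\qquad z_i=\lambda_ip_i,\quad\lambda_i>0,\quad p_i\in P_i\subseteq V_i,
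\end{equation}
for some nonempty $I\subseteq N$.

Suppose that $|I|>d$. Reducing \eqref{eq:coal} modulo $p$ gives
\begin{equation}\label{eq:modp}
\sum_{i\in I}\bar z_i\otimes u_i=0.
\end{equation}
If all $\bar z_i$ vanish, then $p\in\bigcap_{i\in I}V_i$, and (G1) contradicts \eqref{eq:budget}. So $\Psi_I$ has a nonzero kernel, and it is onto by (G3). Thus $\sum_{i\in I}\dim\bar V_i\geq ab+1$. Comparing with \eqref{eq:budget}, we get
\[
\eta=1,\qquad I=N,\qquad\dim\bar V_i=v_i\ \ \forall i,\qquad\sum_{i\in N}v_i=ab+1,\qquad\dim\ker\Psi_N=1.
\]
We rule out the two ways in which $\eta$ can equal $1$.

First, let $n=d+1$. The relations among the $u_i$ are the multiples of one vector $\gamma$, which has no zero coordinate. By \eqref{eq:modp}, $\bar z_i=\gamma_iy$ for some $y\neq0$, so $y\in\bar V_i$ for all $i$. The relations $\theta$ among the $\bar u_i$ form a space of dimension $n-b=2$, and each gives an element $(\theta_iy)_i$ of $\ker\Psi_N$. This is a contradiction.

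Second, let $J\subseteq N$ consist of $d-2$ individuals with $v_i=a$. Then $\dim X_J=2$, so $u_0(x_0)=0$ for some nonzero $x_0\in X_J$. Evaluating the second tensor factor at $x_0$ and using that $\Psi_N$ is onto, we see that the addition map $\prod_{i\notin J}\bar V_i\to\R^S/\R p$ is onto. Its domain has dimension $ab+1-a(d-2)=a+1$, so its kernel is a line. By \eqref{eq:modp}, this kernel contains $(u_i(x)\bar z_i)_{i\notin J}$ for every $x\in X_J$. By \eqref{eq:modp} and general position, at least $d+1$ of the $\bar z_i$ are nonzero, including at least two outside $J$. Hence, again by general position, $x\mapsto(u_i(x)\bar z_i)_{i\notin J}$ is injective on the plane $X_J$. This is a contradiction.

Therefore $|I|\leq d$, and the $u_i$ $(i\in I)$ are linearly independent. Summing \eqref{eq:coal} over states gives $u_0=\sum_{i\in I}\lambda_iu_i$. Comparing coefficients state by state then gives $p_i=p$ for all $i\in I$. By (G1),
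\begin{equation}\label{eq:inI}
\sum_{i\in I}v_i\geq a(|I|-1)+1.
\end{equation}
If $|I|=d$, this contradicts \eqref{eq:budget}, because $I\neq N$. So $|I|<d$.

\textit{Someone is ignored.} If not, apply Lemma \ref{lem:step} to $J=I\cup\{0\}$, for which $X_J=X_I$. By (G2), $\sum_{i\in N\setminus I}v_i\geq a(d-|I|)+1$. Adding \eqref{eq:inI} gives $\sum_{i\in N}v_i\geq ab+2$, which contradicts \eqref{eq:budget}.
\end{proof}

For part (ii), we construct a solution of \eqref{eq:rankone} at which $\Psi_N$ is onto. Let $E=\{y\in\R^S\mid\sum_sy(s)=0\}$, a space of dimension $a$. A \textit{system of size $(n,d)$} consists of a nonzero $u_0\in X^*$, functions $u_1,\dots,u_n$ that span $X^*$, and vectors $y_1,\dots,y_n\in E$ with $\sum_iy_i\otimes u_i=0$. Its \textit{rank} is the dimension of the span of the $y_i\otimes\bar u_i$ in $E\otimes(X^*/\R u_0)$. Put $\rho(n,d)=n-1$ if $d\geq3$ and $n\geq d+2$, and $\rho(n,d)=n-2$ otherwise.

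\begin{lemma}\label{lem:rank}
For all $n>d\geq2$, some system of size $(n,d)$ has rank at least $\min\{a(d-1),\rho(n,d)\}$.
\end{lemma}

\begin{proof}
We first show that one more individual can raise the rank by one, unless it already equals $ab$. Choose $y\in E$ and $u=\sum_i\gamma_iu_i$ such that $y\otimes\bar u$ lies outside the span of the $y_i\otimes\bar u_i$. Replace each $y_i$ by $y_i-\varepsilon\gamma_iy$, and add $(u_{n+1},y_{n+1})=(u,\varepsilon y)$. The result is a system. For small $\varepsilon\neq0$, its rank is larger, because linear independence is an open condition. If the rank is already $ab$, simply add an individual with $y_{n+1}=0$.

For $n=d+1$, take tastes in general position with a nonzero relation $\gamma$, any $u_0\neq0$, and $y_i=\gamma_iy$ with $y\neq0$. The rank is $b=n-2$. By induction, we obtain rank at least $\min\{ab,n-2\}$ for all $n>d$. This settles the cases $d=2$, $n=d+1$, and $a=1$. It remains to obtain rank $n-1$ when $a\geq2$, $d\geq3$, and $n=d+2$.

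Take tastes in general position and a basis $\gamma,\delta$ of their relations. Identify a plane in $E$ with $\R^2$, and put $y_i=(\gamma_i,\delta_i)$. A nonzero relation has at most one zero coordinate, so the $y_i$ are pairwise independent. Let $H$ be the span of the $y_i\otimes u_i$ in $\R^2\otimes X^*$. If $\sum_i\theta_iy_i\otimes u_i=0$, then $(\theta_i\gamma_i)_i$ and $(\theta_i\delta_i)_i$ are relations. So some $2\times2$ matrix $B$ satisfies $By_i=\theta_iy_i$ for all $i$. A $2\times2$ matrix with three pairwise independent eigenvectors is scalar, so $\theta$ is constant. Hence $\dim H=n-1=d+1$, and the annihilator
\[
H^\perp=\{(x,x')\in X^2\mid\gamma_iu_i(x)+\delta_iu_i(x')=0\ \ \forall i\}
\]
has dimension $d-1\geq2$.

The two components of a nonzero element of $H^\perp$ are independent. Indeed, if $(tx,t'x)\in H^\perp$ with $(t,t')\neq0$, then $u_i(x)=0$ for all but at most one $i$, so $x=0$. Take independent elements $(x,x')$ and $(z,z')$ of $H^\perp$. No nontrivial combination of them has first component zero, so $x$ and $z$ are independent too. We can thus choose $u_0$ with $u_0(x)=0$, $u_0(x')\neq0$, and $u_0(z)\neq0$. If $(t,t')\otimes u_0\in H$, then pairing with $(x,x')$ gives $t'=0$, and pairing with $(z,z')$ gives $t=0$. Hence reduction modulo $u_0$ is injective on $H$, and the rank is $n-1$.
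\end{proof}

We also use the theorem of \citet{rado} on independent transversals, in the defect version of \citet{perfect}. Let $E_1,\dots,E_n$ be subspaces of a finite-dimensional space $Z$, and let $\kappa_i\geq0$ be integers. The theorem says that we can select $\kappa_i$ vectors from each $E_i$ that together span $Z$, provided that
\[
\dim\sum_{i\in J}E_i+\sum_{i\notin J}\kappa_i\geq\dim Z\qquad\forall J\subseteq\{1,\dots,n\}.
\]

\begin{proof}[\bf Proof of Theorem \ref{thm:generic}(ii)]
\textit{A rank condition.} For a system of size $(n,d)$ and $J\subseteq N$, let
\[
L_J=\spn\{y_i\otimes\bar u_i\mid i\in N\}+\sum_{i\in J}E\otimes\bar u_i.
\]
We claim that, for each $J$, some system satisfies
\begin{equation}\label{eq:rado}
\dim L_J+\sum_{i\in N\setminus J}(v_i-1)\geq ab.
\end{equation}
Let $j=|J|$. If $j\geq b$, it suffices to choose the tastes so that the $\bar u_i$ $(i\in J)$ span $X^*/\R u_0$, with all $y_i=0$.

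Now let $j\leq d-2$. Give the planner and the individuals outside $J$ a system of size $(n-j,d-j)$ from Lemma \ref{lem:rank}. Add $j$ coordinates to the outcome space, on which their tastes do not depend. Let the members of $J$ have these coordinates as their vNM functions, with $y_i=0$. Then
\[
\dim L_J\geq aj+\min\{a(b-j),\rho(n-j,d-j)\}.
\]
If the minimum is the first term, \eqref{eq:rado} is immediate. Otherwise, the left side of \eqref{eq:rado} is at least
\[
\sum_{i\in N}v_i+\sum_{i\in J}(a-v_i)-e,\qquad\text{where }e=n-j-\rho(n-j,d-j)\in\{1,2\}.
\]
By \eqref{eq:T}, $\sum_iv_i\geq ab+1+\eta$, which suffices if $e=1$ or $\eta=1$. If $e=2$ and $\eta=0$, then $j=d-2$ and some $i\in J$ has $v_i<a$. The middle sum then supplies the missing unit. This proves the claim.

\textit{One system for all $J$.} Let $U$ be the $d\times n$ matrix of individual tastes. The orthogonal projection onto their relations is $\Pi=\mathrm{Id}-U^\top(UU^\top)^{-1}U$. The systems with these tastes are exactly those with $y_i=\sum_l\Pi_{il}\xi_l$ for some $\xi\in E^n$. The number $\dim L_J+a$ is the dimension of the span of the $y_i\otimes u_i$ $(i\in N)$ and the spaces $E\otimes u_i$ $(i\in J\cup\{0\})$. It is thus the rank of a matrix whose entries are rational in $(U,u_0,\xi)$. A minor that is nonzero somewhere is nonzero almost everywhere. Hence, for almost every $U$, all the inequalities \eqref{eq:rado} hold for almost every $(u_0,\xi)$.

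Fix such a $U$. The set $\{\sum_i\alpha_iu_i\mid\alpha\in\R^n_{++}\}$ is open. We can therefore choose a system that satisfies all of \eqref{eq:rado} and has $u_0=\sum_i\alpha_iu_i$ with every $\alpha_i>0$.

\textit{Constructing the priors.} Apply Rado's theorem in the quotient of $E\otimes(X^*/\R u_0)$ by $L_\emptyset$, to the images of the spaces $E\otimes\bar u_i$, with $\kappa_i=v_i-1\leq k_i$. After padding with zeros, we obtain $y_{i1},\dots,y_{ik_i}\in E$ such that the vectors $y_i\otimes\bar u_i$ and $y_{ij}\otimes\bar u_i$ together span $E\otimes(X^*/\R u_0)$. Let $p$ be uniform, and put
\[
p_i=p+\frac{\varepsilon}{\alpha_i}y_i,\qquad
q_{ij}=p_i+\varepsilon y_{ij}\quad(1\leq j\leq k_i),\qquad
q_{i0}=p_i-\varepsilon\sum_{j=1}^{k_i}y_{ij}.
\]
For small $\varepsilon>0$, these are priors with full support, and $p_i$ is the average of $q_{i0},\dots,q_{ik_i}$. With $\mu_{ij}=\alpha_i/(k_i+1)$, we have $F_N(q;\mu,p,u_0)=0$. The space $\bar V_i$ contains the images of $y_i$ and of all $y_{ij}$, and $E$ maps isomorphically onto $\R^S/\R p$. So $\Psi_N$ is onto.

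By the implicit function theorem, for every configuration $q'$ near $q$ the equation $F_N(q';\mu',p',u_0')=0$ has a solution in which $\mu'$ and $p'$ are strictly positive and $u_0'\neq0$. Rescale $p'$ and $u_0'$ so that $p'$ is a prior. If each $P_i$ contains the priors $q'_{ij}$, then by convexity this is a solution of \eqref{eq:rankone} with $\lambda_i=\sum_j\mu'_{ij}$. Corollary \ref{cor:exist} completes the proof.
\end{proof}

\begin{remark}
The omitted ranges of $(n,d)$ are simple. If $n\leq d$, almost all tastes satisfy Preference Diversity, and by Corollary \ref{cor:sum} everyone can be respected exactly when $\bigcap_{i\in N}P_i\neq\emptyset$. If $d=1$ and Minimal Agreement holds, all tastes are proportional, and \eqref{eq:rankone} is always solvable by averaging the priors.
\end{remark}

\section{Discussion}

We discuss why Theorem \ref{thm:char}(i) involves a limit, and how the impossibility can be escaped by weakening Standard Pareto.

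\subsection{The Role of Minimal Agreement}

Without Minimal Agreement, $\bar\Phi_0$ cannot be replaced by $\Phi_0$, even for Bewley preferences.

\begin{example}
Let $m=3$, $X=\R$, $u_0(x)=u_1(x)=x$, and $u_2(x)=-x$. Individual 1 has a Bewley preference whose set $P_1$ is a closed disc in the relative interior of $\Delta(S)$. Individual 2 has an SEU preference whose prior $q$ lies on the boundary of this disc. The planner has an SEU preference whose prior $p\neq q$ lies on the tangent line at $q$.

If $h\in K$, its expectation is nonnegative on the disc and nonpositive at $q$, so it vanishes on the tangent line. Thus Standard Pareto holds, and $c^*(p)=0$. However, $p=\lambda_1p_1-\lambda_2q$ forces $p_1=(p+\lambda_2q)/(1+\lambda_2)$, which lies outside the disc. Hence $\Phi_0(p\otimes u_0)=+\infty$.
\end{example}

\subsection{A Possibility Result}

Following \citet{dght}, call $f$ and $g$ \textit{common-taste acts} if all individuals rank the outcomes in $\conv(f(S)\cup g(S))$ in the same way.

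\begin{description}
\item[Common-Taste Pareto.] For common-taste acts $f$ and $g$, $f\succsim_0g$ whenever $f\succsim_ig$ for every $i\in N$.
\end{description}

\citet{nakamura} asked whether a reasonable weakening of Standard Pareto yields a possibility result for variational Bewley preferences. He observed that the scale of $c_i$ is tied to that of $u_i$, so that the approach of \citet{dght} seems to require an arbitrary pair of reference outcomes. Theorem \ref{thm:char} lets us treat all such pairs at once. Let $D=\{x\in X\mid u_i(x)>0\ \ \forall i\in N\}$, and define
\[
c^{\mathrm{ct}}(p)=\sup_{x\in D}\ \min\Big\{\sum_{i\in N}\frac{u_0(x)}{u_i(x)}\,\theta_ic_i(p_i)\ \Big|\ \theta\in\Delta(N),\ p_i\in\Delta(S),\ \sum_{i\in N}\theta_ip_i=p\Big\}.
\]

\begin{proposition}\label{prop:ct}
Under Minimal Agreement, Common-Taste Pareto holds if and only if $W\neq\emptyset$ and $c_0\geq c^{\mathrm{ct}}$. If $\alpha\in W$, then $c^{\mathrm{ct}}$ is itself a perception function, its zero set is $\conv\bigcup_{i\in N}P_i$, and $c^{\mathrm{ct}}\leq\sum_i\alpha_ic_i$.
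\end{proposition}

\begin{proof}
Common-Taste Pareto implies $u_0\geq0$ on $D$, and hence on its closure $\{x\mid u_i(x)\geq0\ \ \forall i\in N\}$. By Farkas' lemma, $W\neq\emptyset$. We may thus assume $\alpha\in W$ throughout, so that $u_0>0$ on $D$.

We claim that Common-Taste Pareto is equivalent to Standard Pareto on the outcome space $\R x$ for every $x\in D$. One direction holds because acts with values in $\R x$ are common-taste acts. Conversely, let $f$ and $g$ be common-taste acts, and let $h=f-g$. On the span $Y$ of the differences of their outcomes, the $u_i$ $(i\in N)$ are either all zero or positive multiples of one nonzero function. In the first case, $f\sim_0g$. In the second, choose $x\in Y\cap D$ and replace $h(s)$ by $(u_1(h(s))/u_1(x))\,x$. This changes no individual's utility in any state, and so it does not change the planner's. The claim follows.

Apply Theorem \ref{thm:char} to $\R x$, and substitute $\theta_i=\lambda_iu_i(x)/u_0(x)$. The resulting lower bound on $c_0$ is the minimum in the definition of $c^{\mathrm{ct}}$, which proves the equivalence. By Lemma \ref{lem:dual}, this minimum is attained and is convex and lower semicontinuous in $p$. It vanishes exactly on $\conv\bigcup_iP_i$. The supremum over $x$ inherits convexity, lower semicontinuity, and this zero set. Finally, taking $p_i=p$ and $\theta_i=\alpha_iu_i(x)/u_0(x)$ gives the upper bound.
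\end{proof}

Therefore, for any perception functions and any strictly positive weights $\alpha$, the planner $(\sum_i\alpha_iu_i,c^{\mathrm{ct}})$ satisfies Common-Taste Pareto. Every individual's most plausible priors are most plausible for this planner, and $c^{\mathrm{ct}}$ is finite wherever all the $c_i$ are. No reference outcomes have to be chosen.

\section{Concluding Remarks}

We have characterized the Paretian aggregation of variational Bewley preferences for arbitrary tastes. Preference Diversity is exactly the condition under which a shared most plausible prior is required. The impossibility itself reaches further: for generic profiles, it persists precisely until the count in \eqref{eq:T} exceeds the threshold.

Above the threshold, Theorem \ref{thm:generic} guarantees an open set of favorable profiles, but it does not say that all profiles are favorable. Under Minimal Agreement, any given profile can be tested with Corollary \ref{cor:exist}. We have not studied how likely this test is to succeed when tastes and beliefs are drawn at random, nor have we considered infinite state spaces.

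\end{document}
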